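# Kassel's corank-one theorem by connectedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kassel proved that if a discrete non-torsion group acts properly on a corank-one reductive homogeneous space over a local field, then almost all of its Cartan projections lie in one component of the complement of $C_H$, up to the opposition involution. We give a short proof that treats all local fields at once. It uses neither the Benoist–Kobayashi properness criterion nor any estimate on the Cartan projection. Both are replaced by the fact that a continuous image of a path is connected.

## 1. The theorem

Let $F$ be a local field, $\mathbf G$ a connected semisimple $F$-group, and $G=\mathbf G(F)$. For $F=\mathbb R$ we also allow $G$ to be the identity component of $\mathbf G(\mathbb R)$; this covers all connected semisimple linear Lie groups.

Let $\mathbf A$ be a maximal $F$-split torus, $Y(\mathbf A)$ its cocharacter lattice, and $V=Y(\mathbf A)\otimes\mathbb R$. Let $W$ be the Weyl group, $V^+\subset V$ a closed Weyl chamber, and $\mu:G\to V^+$ the Cartan projection relative to a maximal compact subgroup $K$. The opposition involution is $\iota=-w_0$, where $w_0$ is the longest element of $W$. It preserves $V^+$, and $\mu(g^{-1})=\iota\mu(g)$. *Almost all* means all but finitely many.

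Let $\mathbf H\subset\mathbf G$ be a connected reductive $F$-subgroup and $H=\mathbf H(F)$. Conjugating $H$ does not change the $G$-space $G/H$, so we assume that a maximal $F$-split torus $\mathbf A_H$ of $\mathbf H$ lies in $\mathbf A$. Put
$$V_H=Y(\mathbf A_H)\otimes\mathbb R,\qquad C_H=V^+\cap W\cdot V_H .$$
This is the set $C_H$ described and used in [Ka, §3.1 and §4]. It is called the convex hull of $\mu(H)$ there, although in general it is only a finite union of convex cones.

**Theorem 1** (Kassel [Ka, Theorems 1.2 and 1.1]). *Consider either of the following situations.*

*(a) $G=\mathbf G(F)$ and $H=\mathbf H(F)$ are as above, $\operatorname{rank}_F\mathbf H=\operatorname{rank}_F\mathbf G-1$, and $S=C_H$.*

*(b) $G$ is a connected semisimple linear real Lie group, $H$ is a closed connected reductive subgroup with $\operatorname{rank}_{\mathbb R}H=\operatorname{rank}_{\mathbb R}G-1$, and $S=\mu(H)$.*

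*Let $\Gamma\subset G$ be a discrete subgroup that acts properly discontinuously on $G/H$ and is not a torsion group. Then there is a connected component $C$ of $V^+\setminus S$ such that $\mu(\gamma)\in C\cup\iota C$ for almost all $\gamma\in\Gamma$. If $\Gamma$ is not virtually cyclic, then $\iota C=C$.*

*In characteristic zero, the assumption that $\Gamma$ is not a torsion group can be dropped.*

### Previous work

Kassel's proof has three main ingredients.

1. The inequality $\|\mu(gg')-\mu(g)\|\le\|\mu(g')\|$ and its mirror image [Ka, Lemmas 2.1–2.3]. These are proved by curvature comparison for symmetric spaces, and by retractions and an induction in $W$ for buildings.
2. The properness criterion of Benoist [Be] and Kobayashi [Ko], by which the distance from $\mu(\gamma)$ to $\mu(H)$ tends to infinity.
3. A walk along the cosets of an infinite cyclic subgroup. By 1 and 2, almost every step is too short to jump over $C_H$.

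One can replace 1 by Benoist's coarser estimate [Be, Prop. 5.1]: for each compact $L\subset G$ there is a compact $M\subset V$ with $\mu(LgL)\subset\mu(g)+M$ for all $g$. That estimate is proved with highest-weight representations and also yields 2. Ogawa and Okuda [OO] proved 2 over $\mathbb R$ by CAT(0) geometry. Every route to Theorem 1 that I know of passes through a uniform estimate of this kind. For a recent use of Kassel's work, see [KT].

### What is new

Ingredients 1 and 2 are unnecessary. Lemma 3 below replaces both, directly from the definition of proper discontinuity. Its proof uses neither the reductivity nor the rank of $H$, so we obtain a more general statement, Theorem 2.

The coset walk is Kassel's idea, and we give it in a shorter form. It is related to the theory of two-sided ends of groups, which goes back to Freudenthal and Scott–Sonneborn (see [Co]). No result of that theory is used.

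Section 2 recalls the geometric definition of $\mu$, and Section 3 contains the proof. Section 4 treats torsion groups in characteristic zero. Section 5 recovers Kassel's two applications.

## 2. Polar coordinates

Let $X$ be the symmetric space $G/K$ if $F$ is archimedean, and the Bruhat–Tits building of $G$ otherwise. We use the following standard description; see [Kn, Ch. VII], [BT, §7.4] and [Ti, §§1–3].

**(P1)** $X$ is a path-connected metric space on which $G$ acts continuously by isometries. The action is proper: $\{g\in G: gP\cap B\neq\emptyset\}$ is compact whenever $P,B\subset X$ are compact.

**(P2)** $V$ is a closed subspace of $X$, the standard flat or apartment. Its origin $o$ has stabilizer $K$, and every element of $W$ is induced by an element of $K$. (In the building, $o$ is a special point.) For $\lambda\in Y(\mathbf A)$, the element $\lambda(t)$ acts on $V$ as translation by $\lambda$. Here $t=e$ if $F$ is archimedean, and $t^{-1}$ is a uniformizer otherwise.

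**(P3)** Each orbit $Kx$ meets $V^+$ in exactly one point $\rho(x)$. The Cartan projection is $\mu(g)=\rho(go)$.

For archimedean $F$, (P3) is the Cartan decomposition $G=K\exp(V^+)K$ that defines $\mu$. For buildings, we recall how it follows from the two apartment axioms. Let $N$ be the normalizer of $\mathbf A$ in $G$, so that $N\cap K$ acts on $V$ as $W$. The axioms are:

- any two points of $X$ are carried into $V$ by some $g\in G$ [BT, 7.4.18];
- each $g\in G$ agrees on $V\cap g^{-1}V$ with some $n\in N$ [BT, 7.4.8].

Given $x$, choose $g$ with $go,gx\in V$, and then $n\in N$ with $no=go$. The element $n^{-1}g\in K$ carries $x$ into $V$. If $k\in K$ and $v,kv\in V$, the second axiom gives $kv\in(N\cap K)v=Wv$. So $Kx\cap V$ is a single $W$-orbit, which meets $V^+$ exactly once.

*The map $\rho:X\to V^+$ is continuous.* Indeed, if $E\subset V^+$ is closed, then $\rho^{-1}(E)=KE$ is closed, because $K$ is compact.

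## 3. The proof

**Theorem 2.** *Let $H$ be any closed subgroup of $G$, and let $S\subset V^+$ satisfy*
$$\iota S=S\qquad\text{and}\qquad S\subset KHB\ \text{ for some compact }B\subset X. \tag{$*$}$$
*Let $\Gamma\subset G$ be a discrete subgroup acting properly discontinuously on $G/H$, and let $\tau\in\Gamma$ have infinite order. Then there is a component $C$ of $V^+\setminus S$ such that $\mu(\gamma)\in C\cup\iota C$ for almost all $\gamma\in\Gamma$. If $\iota C\neq C$, then $\langle\tau\rangle$ has finite index in $\Gamma$.*

This gives Theorem 1 for non-torsion $\Gamma$, because $(*)$ holds in both situations:

- In (a), let $B\subset V_H$ be a closed fundamental parallelepiped for the lattice $Y(\mathbf A_H)$. By (P2), $V_H\subset HB$ and $C_H\subset KV_H\subset KHB$. The map $\iota=-w_0$ preserves both $V^+$ and $W\cdot V_H$.
- In (b), $\mu(H)\subset KHo$ by (P3), and $\iota\mu(H)=\mu(H^{-1})=\mu(H)$.

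**Lemma 3.** *In the setting of Theorem 2, fix $a\in\Gamma$. For almost all $\gamma\in\Gamma$, the points $\mu(\gamma)$ and $\mu(\gamma a)$ lie in the same component of $V^+\setminus S$.*

*Proof.* Let $P\subset X$ be a path from $o$ to $ao$. Then $\rho(\gamma P)$ is a path from $\mu(\gamma)$ to $\mu(\gamma a)$. It suffices to show that it misses $S$ for almost all $\gamma$.

If it meets $S$, then $\gamma P$ meets $KS\subset KHB$. Hence $\gamma=khl$ with $k\in K$, $h\in H$, and $l$ in the compact set $L=\{g\in G:gP\cap B\ne\emptyset\}$. So $\gamma$ sends the point $l^{-1}H$ of $G/H$ to $kH$. Both points lie in the image of the fixed compact set $K\cup L^{-1}$. By proper discontinuity, only finitely many $\gamma$ do this. ∎

*Proof of Theorem 2.* Let $c(\gamma)$ be the component of $V^+\setminus S$ containing $\mu(\gamma)$, and put $c(\gamma)=S$ if $\mu(\gamma)\in S$. Then $c(\gamma^{-1})=\iota c(\gamma)$. For each $a\in\Gamma$, almost all $\gamma$ satisfy
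$$c(\gamma a)=c(\gamma)\neq S \tag{1}$$
by Lemma 3. Taking inverses, almost all $\gamma$ also satisfy
$$c(a\gamma)=\iota c(\gamma^{-1}a^{-1})=\iota c(\gamma^{-1})=c(\gamma). \tag{2}$$

By (1) with $a=\tau$, the sequence $c(\tau^n)$, $n\ge0$, is eventually equal to some component $C$. Thus $c(\tau^{-n})$ is eventually $\iota C$. By (2), for every $a\in\Gamma$,
$$c(a\tau^{n})=C\quad\text{and}\quad c(a\tau^{-n})=\iota C\qquad\text{for all large }n. \tag{3}$$

Again by (1) with $a=\tau$, the function $c$ is constant on all but finitely many left cosets of $\langle\tau\rangle$. On such a coset, (3) shows that its value equals both $C$ and $\iota C$. On each of the finitely many other cosets, (3) shows that $c$ takes the value $C$ or $\iota C$ at almost every element. This proves the first assertion.

If $\iota C\ne C$, then $c$ is constant on no coset, so there are only finitely many cosets. ∎

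**Remark 4.** Condition $(*)$ holds for every $\iota$-invariant set $S\subset V^+$ contained in $\mu(H)+B_0$ with $B_0\subset V$ compact. Indeed, for $h\in H$, the Cartan decomposition gives $z\in KhK$ acting on $V$ as translation by $\mu(h)$. Then $\mu(h)+B_0=zB_0\subset KH(KB_0)$. So the proof does not depend on any explicit description of $\mu(H)$.

**Remark 5.** The argument also works for groups with no Cartan projection. Let $G$ be any connected Lie group, $H$ a closed subgroup, and $K=K^{-1}$ a compact subset. Replace $X$ and $V^+$ by $G$, the maps $\rho$ and $\mu$ by the identity, $\iota$ by inversion, and $S$ by $KHK$. For $\Gamma$ as in Theorem 2, the same proof places almost all of $\Gamma$ in $C\cup C^{-1}$ for one component $C$ of $G\setminus KHK$. Moreover $C=C^{-1}$ unless $\Gamma$ is virtually cyclic.

## 4. Torsion groups in characteristic zero

For finite $\Gamma$, Theorem 1 imposes no condition on $C$. Its last sentence therefore follows from a classical fact, for which we include a proof by Burnside's trace argument.

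**Lemma 6.** *If $F$ has characteristic zero, every discrete torsion subgroup $\Gamma$ of $\mathrm{GL}_n(F)$ is finite.*

*Proof.* Schur's theorem says that a finitely generated torsion subgroup of $\mathrm{GL}_n(\mathbb C)$ is finite [CR, §36]. It applies over $F$, which embeds in $\mathbb C$ as an abstract field.

Let $\gamma_1,\dots,\gamma_d\in\Gamma$ be a basis of the algebra $\mathcal R\subset \mathrm M_n(F)$ spanned by $\Gamma$. These elements generate a finite group, so $\mathcal R$ is semisimple by Maschke's theorem. The kernel of the form $\operatorname{tr}(xy)$ on $\mathcal R$ is an ideal. Its elements satisfy $\operatorname{tr}(x^m)=0$ for all $m\geq1$, so they are nilpotent, and the ideal is zero.

The functions $x\mapsto\operatorname{tr}(x\gamma_i)$ are therefore linear coordinates on $\mathcal R$. Their values on $\Gamma$ are sums of $n$ roots of unity, hence bounded. So $\Gamma=\Gamma^{-1}$ is bounded in $\mathrm M_n(F)$, and thus relatively compact in $\mathrm{GL}_n(F)$. Being a discrete subgroup, it is finite. ∎

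This completes the proof of Theorem 1.

## 5. The applications

Kassel's applications also follow without the properness criterion. Let $G_0$ be the group of $F$-points of a connected semisimple group of $F$-rank one. Up to scale, its Cartan projection is $\mu_0(g)=d(o,go)$. Let $\Delta$ be the diagonal of $G_0\times G_0$. Limits below are taken as the group element leaves every finite set.

**Corollary 7** ([Ka, Theorem 1.3]). *Let $\Gamma\subset G_0\times G_0$ be discrete and torsion-free (respectively, residually finite and not a torsion group). Then $\Gamma$ acts properly discontinuously on $(G_0\times G_0)/\Delta$ if and only if, up to switching the factors, $\Gamma$ (respectively, a finite-index subgroup) is the graph of a homomorphism $\varphi:\Gamma_0\to G_0$, where $\Gamma_0\subset G_0$ is discrete and $\mu_0(g)-\mu_0(\varphi(g))\to+\infty$ on $\Gamma_0$.*

*Proof.* We may assume $\Gamma\ne\{1\}$, so that $\Gamma$ has an element of infinite order. Here $V^+=[0,\infty)^2$ and $\iota$ is the identity.

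Suppose the action is properly discontinuous. For $R>0$, the strip $S_R=\{(u,v)\in V^+:|u-v|\le R\}$ satisfies $(*)$ for $H=\Delta$, by Remark 4. By Theorem 2, $\mu(\gamma)$ lies on one fixed side of $S_R$ for almost all $\gamma$. Since $\Gamma$ is infinite, the side does not depend on $R$. After switching the factors if necessary,
$$\mu_0(\gamma_1)-\mu_0(\gamma_2)\to+\infty\qquad\text{for }(\gamma_1,\gamma_2)\in\Gamma .$$
In particular $\mu_0(\gamma_1)\to\infty$, so the first projection has finite kernel and discrete image. It is therefore injective on $\Gamma$ (respectively, on a finite-index subgroup), which gives the graph.

Conversely, identify $(G_0\times G_0)/\Delta$ with $G_0$. If $\gamma_1x\gamma_2^{-1}=y$, the triangle inequality gives $\mu_0(\gamma_1)-\mu_0(\gamma_2)\le\mu_0(x)+\mu_0(y)$. So a graph as in the statement acts properly discontinuously, and so does any group containing it with finite index. ∎

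Finally, for $\mathrm{SL}_n(F)/\mathrm{SL}_{n-1}(F)$, the components of $V^+\setminus C_H$ are the sets $C_i=\{x\in V^+:x_i>0>x_{i+1}\}$ for $1\le i<n$, and $\iota C_i=C_{n-i}$. If $n$ is odd, none is $\iota$-invariant. In characteristic zero, every discrete subgroup acting properly discontinuously is then virtually cyclic. This is Kassel's sharpening [Ka, §1.4] of a theorem of Benoist [Be].
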